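\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\GN}{\mathcal{G}_N}
\newcommand{\WN}{\mathcal{W}_N}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tv}{\operatorname{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Sparse time-varying network models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the sparse Markov models for time-varying networks that are
exchangeable and consistent under vertex sampling. On a population of $N$
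vertices with degrees of order $d=o(\sqrt{N/\log N})$, every such model
agrees with one of Crane's rewiring chains up to a vanishing fraction of the
edges of the whole network. The threshold $\sqrt{N/\log N}$ is sharp. The
approximation is uniform in time when edges turn over at a positive rate, and
it has a continuous-time version.
\end{abstract}

\section{Introduction}

A model for a changing network is usually fitted to a sample of vertices
whose labels have no meaning. It is therefore natural to ask that the model
be Markov, exchangeable, and consistent under sampling \cite{McC}. These
requirements are hard to meet together. For instance, exponential random
graph models, on which the temporal models of \cite{HFX} are built, are
consistent only in special cases \cite{SR}.

Crane \cite{Crane15} met all three requirements with \emph{rewiring chains}.
At each step one draws two random graphs independently of the current
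network. The first says which absent edges appear, and the second says which
present edges survive. Crane later proved the converse: on an infinite
population, every exchangeable, consistent Markov chain is a rewiring chain
\cite{Crane17}; see also \cite{Crane16,CT}. The infinite population has a
cost, which is pointed out in \cite[Section~9]{Crane15}. It makes the
networks dense or empty, whereas observed networks are typically sparse.
Later work obtains sparsity by changing the notion of exchangeability
\cite{CF,CD}.

One can also keep the three requirements as they are and let the population
be finite. Sparse models then exist in abundance, and the question is what
they are. The Aldous--Hoover theorem \cite{Aldous}, on which \cite{Crane17}
rests, is no longer available. Finite representation theorems are known for
sequences \cite{DF,BGK}, for arrays \cite{VA,LRS,DTV}, and for conditional
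distributions \cite{ChT,BH}, but they approximate the law of a small sample.
If degrees are bounded, a sample of $o(\sqrt N)$ out of $N$ vertices
typically contains no edge. To describe a sparse model, we need to
approximate the whole network, with an error that is small compared with its
number of edges.

We show that this is possible precisely below a critical degree. Consider
exchangeable, consistent transition probabilities on $N$ vertices, with old
and new degrees at most about $d$, and put
\begin{equation}\label{eq:theta}
\theta:=\frac{d^2\log N}{N}.
\end{equation}
Each of them can be reproduced by a random rewiring map, whose law does not
depend on the current network, with $O(\theta^{1/12}Nd)$ wrong edges in
expectation (Theorem~\ref{thm:main}). In the other direction, for $d\ge
N^{1/3}$, some of them force every random rewiring map to get
$c\min(\theta,1)Nd$ edges wrong (Theorem~\ref{thm:lower}). Thus
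\begin{center}
\emph{consistency forces approximate rewiring if and only if
$d=o\bigl(\sqrt{N/\log N}\bigr)$.}
\end{center}
The positive result allows heavy-tailed degrees, and it does not assume that
the model extends to any larger population. It carries over to trajectories,
to stationary laws, and to continuous time.

The proofs use several known devices. Duplicating vertices is standard in
proofs of the Aldous--Hoover theorem. Brand\~ao and Harrow \cite{BH} use the
chain rule for mutual information to show that one party cannot be
nonlocally correlated with many copies of another. Conditioning on a few
coordinates to decorrelate the others goes back to \cite{Mon,RT}, and
coupling one coordinate at a time to Marton \cite{Marton}. Our counterexample
is built on additive secret sharing, the mechanism of the Popescu--Rohrlich
box \cite{PR}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:informal}
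explains the results informally. Section~\ref{sec:probe} introduces our main
tool, the probed run. We prove the representation in
Section~\ref{sec:discrete}, show that its range is sharp in
Section~\ref{sec:threshold}, and pass to continuous time in
Section~\ref{sec:continuous}. Section~\ref{sec:remarks} contains concluding
remarks, and Section~\ref{sec:proofs} the proofs of the two main lemmas.

\section{Modeling preliminaries}\label{sec:model}

Let $\GN$ be the set of graphs on $[N]=\{1,\dots,N\}$, where $N\ge3$. We
identify a graph $G$ with its edge set, so that $|G|$ is its number of edges.
We write $G_{ij}$ for the indicator of $ij\in G$, $G|_U$ for the subgraph
induced on $U$, $G^\sigma$ for the relabeling by a permutation $\sigma$, and
$\zero$ for the empty graph. Logarithms are natural, and $c,C$ denote
positive absolute constants that may change from line to line.

\subsection{Exchangeability and consistency}

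\begin{defn}
A transition probability $P$ on $\GN$ is \emph{exchangeable} if
$P(G^\sigma,G'^\sigma)=P(G,G')$ for all $G,G',\sigma$. It is
\emph{consistent} if, for every $U\subseteq[N]$, the law of $G'|_U$ under
$P(G,\cdot)$ depends on $G$ only through $G|_U$.
\end{defn}

Consistency is condition (5.4) of \cite{Crane15}, imposed on samples from a
population of size $N$. It makes every sample evolve as a Markov chain, with
transitions that do not depend on the unobserved part of the network. If $P$
is exchangeable and consistent, then each absent edge appears with one fixed
probability $p_0$, and each present edge survives with one fixed probability
$p_1$. Our concern is the joint law of all these events.

\subsection{Rewiring chains}

A \emph{rewiring map} is a pair $w=(w^0,w^1)$ of graphs on $[N]$, acting by
\[
w(G):=(w^0\setminus G)\cup(w^1\cap G).
\]
Let $\WN$ be the set of rewiring maps. For a probability measure $\omega$ on
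$\WN$, let $P_\omega(G,\cdot)$ be the law of $W(G)$, where $W\sim\omega$. The
\emph{$\omega$-rewiring chain} applies independent copies of $W$ in
succession. The transition probability $P_\omega$ is consistent, and it is
exchangeable if $\omega$ is invariant under relabeling \cite{Crane15}.

\begin{example}
Let $Z$ be any exchangeable random graph on $[N]$. Put $W^0=Z$, and let $W^1$
be the union of $Z$ with an independent Erd\H{o}s--R\'enyi graph of parameter
$p$. The chain thins the network and then adds a fresh copy of $Z$. For $p=0$
its stationary law is that of $Z$. In a finite population, the three
requirements are therefore compatible with sparsity, with any degree
sequence, and with any amount of clustering.
\end{example}

\subsection{Sparsity and edit distance}

For laws $\mu,\nu$ of graphs on the same vertex set, let
\[
\rho(\mu,\nu):=\min\E|X\sd X'|,
\]
where the minimum is over couplings of $X\sim\mu$ and $X'\sim\nu$. This is a
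metric. When we apply $\rho$ or the total variation distance $\tv$ to random
variables, we mean the distance between their laws. We measure the
contribution of vertices of high degree by
\[
h_d(G):=\sum_{v}\deg_G(v)\,\mathbf 1\{\deg_G(v)>d\}.
\]
Throughout, $D$ denotes the degree of vertex $1$ in a graph with law
$P(\zero,\cdot)$. Thus $\E D=(N-1)p_0$.

\begin{defn}
Let $d_N\ge1$. A family of random graphs, with $N$ varying, is \emph{sparse
at scale $d_N$} if the degree of a uniformly chosen vertex, divided by $d_N$,
is uniformly integrable over the family.
\end{defn}

With $d_N=1$, this allows power law degrees of any exponent greater than $2$.

\section{Sparse rewiring: Informal description}\label{sec:informal}

To find a rewiring map that imitates $P$, we perform one experiment. We join
a small set $R$ of vertices, the \emph{probe}, to everybody, leave all other
pairs unjoined, and take one step of the chain. The edges that appear outside
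$R$ will be $W^0$. The surviving edges within $R$ serve as a global latent
variable $\alpha$, and the surviving edges between $v$ and $R$ serve as a
latent variable $\eta_v$ for the vertex $v$. Given these, the pairs $uv$
enter $W^1$ independently, with probabilities $q(\alpha,\eta_u,\eta_v)$.

Two facts have to be proved. First, the latent variables account for nearly
all the dependence among the fates of the edges of a sparse graph. This holds
whenever $d=o(N)$. Second, the outcome of the experiment changes little when
the current network is erased beforehand. This is where the threshold arises.

Here is the reason for its location. Two vertices $i,j$ can each hold a
random bit, with the two bits adding up to $G_{ij}$ modulo $2$. This respects
consistency, because a sample that misses one of the two vertices learns
nothing about $G_{ij}$. A vertex can display about $d\log N$ such bits in its
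choice of $d$ new neighbors. Of the corresponding partners, a fraction $d/N$
are its neighbors in $G$. So about $\theta$ bits per vertex are affected by
the current network. When $\theta$ is of order one, the network controls a
positive fraction of the new edges, and no rewiring map can imitate that.
Theorem~\ref{thm:main} shows that for small $\theta$ no other mechanism
achieves such control.

\section{Preliminaries and probed runs}\label{sec:probe}

In this section and the next, $P$ is exchangeable and consistent.

\subsection{Entropy}

All random variables whose entropy we take have finitely many values. We
write $H$ for entropy and $I$ for mutual information, and use two
consequences of Pinsker's inequality. If $y\in\{0,1\}$, then
\begin{equation}\label{eq:pinsker1}
\E\bigl|\Prob(y=1\mid A,B)-\Prob(y=1\mid A)\bigr|\le\sqrt{I(y;B\mid A)}.
\end{equation}
If $B^0$ and $B^1$ have the same conditional law given $A$, then, for any
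$\zeta$,
\begin{equation}\label{eq:pinsker2}
\tv\bigl((A,B^0,\zeta),(A,B^1,\zeta)\bigr)
\le\sqrt{I(\zeta;B^0\mid A)}+\sqrt{I(\zeta;B^1\mid A)}.
\end{equation}
Indeed, $I(\zeta;B^\tau\mid A)$ is the relative entropy of $(A,B^\tau,\zeta)$
with respect to the law that makes $B^\tau$ and $\zeta$ conditionally
independent given $A$, and that law is the same for $\tau=0,1$.

\subsection{Runs}

Let $F$ be a graph on any set $V$ of at most $N$ vertices. Embed $V$ in
$[N]$, extend $F$ by isolated vertices, take one step of $P$, and restrict
the result to $V$. We call this random graph a \emph{run from $F$}.
Exchangeability and consistency show that its law is well defined, and they
give the following principle.
\begin{equation}\label{eq:principle}
\parbox{0.82\textwidth}{The restriction to $U$ of a run from $F$ is a run
from $F|_U$. An isomorphism from $F$ to $F'$ carries a run from $F$ to a run
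from $F'$.}
\end{equation}

\subsection{The probe}

Fix $\eps$ with $N^{-1/12}\le\eps\le1/100$, and put
\[
m:=\lceil\eps^5N\rceil\le2\eps^5N,\qquad
L:=\lceil\eps^{-2}\rceil\le2\eps^{-2}.
\]
For $2\le n\le N$, consider a run from the complete graph on $n$ vertices,
and let $f(n)$ be the conditional entropy of one edge indicator given all the
others. By \eqref{eq:principle}, $f$ is nonincreasing, with values in
$[0,\log2]$. Since $2Lm+2\le N$, there is $r\in\{0,2m,\dots,2(L-1)m\}$ such
that
\begin{equation}\label{eq:flat}
f(r+2)-f(r+2m+2)\le\eps^2 .
\end{equation}
Fix this $r$, and note that $r\le8\eps^3N\le\eps N$.

Let $F$ be a graph on a set $V$ of at most $N-r$ vertices. Add a clique $R$
of $r$ new vertices, join it completely to $V$, and take a run from the
resulting graph. Let $X$ be the restriction of the run to $V$, let $\alpha$
be its restriction to $R$, and let $\eta_v\in\{0,1\}^R$ record its edges
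between $v\in V$ and $R$. When $F$ consists of a single edge $uv$, this
defines a function
\[
q(\alpha,\eta_u,\eta_v):=\Prob(X_{uv}=1\mid\alpha,\eta_u,\eta_v).
\]
We set $q=0$ at arguments of probability zero. The function $q$ is symmetric
in its last two arguments.

\begin{defn}
For general $F$, given $(\alpha,\eta,X)$, let $Y$ be the random graph on $V$
in which all pairs $uv$ are present independently, with probabilities
$q(\alpha,\eta_u,\eta_v)$. We call $(\alpha,\eta,X,Y)$ a \emph{probed run
from $F$}.
\end{defn}

The component $X$ is a run from $F$. Principle \eqref{eq:principle} also
holds for probed runs, where restriction and relabeling leave $\alpha$
unchanged.

\section{Discrete-time sparse Markov chains}\label{sec:discrete}

\begin{theorem}\label{thm:main}
Let $P$ be an exchangeable, consistent transition probability on $\GN$. Let
$1\le d\le N$ be an integer with $\E D\le d$, and define $\theta$ by
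\eqref{eq:theta}. There is an exchangeable probability measure $\omega$ on
$\WN$ such that, for every $G\in\GN$,
\begin{equation}\label{eq:main}
\rho\bigl(P(G,\cdot),P_\omega(G,\cdot)\bigr)\le
C\Bigl(\theta^{1/12}Nd+N\,\E[D;D>d]+h_d(G)\Bigr).
\end{equation}
\end{theorem}

The proof rests on two lemmas, which correspond to the two facts in
Section~\ref{section:dummy}. In both, $\eps$ is as in
Section~\ref{sec:probe}, $\E D\le d$, and $F$ is a graph of maximum degree at
most $d$ on a set $V$ of at most $(1-9\eps)N$ vertices. For a graph
$K\subseteq F$ on $V$, put
\[
\Phi_K:=(X\setminus F)\cup(Y\cap F),\qquad
\text{where $(\alpha,\eta,X,Y)$ is a probed run from $K$.}
\]
The run starts from $K$, but $F$ always decides which coordinates are read.
In particular, $\Phi_{\zero}$ is the image of $F$ under a random rewiring map
whose law does not involve $F$.

\begin{lemma}\label{lem:survival}
If $d\log(eN/d)\le2\eps^{12}N$ and $X$ is a run from $F$, then
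$\rho(X,\Phi_F)\le\eps Nd$.
\end{lemma}

\begin{lemma}\label{lem:erase}
Suppose that $d^2\log N\le\eps^{12}N$. Let $K\subseteq F$, and let $K'$ be
obtained from $K$ by deleting all edges at one vertex. Then
\[
\rho(\Phi_K,\Phi_{K'})\le C\eps d+2\,\E[D;D>d].
\]
\end{lemma}

Both lemmas are proved in Section~\ref{sec:proofs}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps=\theta^{1/12}$. If $\eps>1/100$, take $W^0=W^1=\zero$. The left
side of \eqref{eq:main} is then at most $|G|+Nd/2\le Nd+h_d(G)$, which
suffices. Otherwise $\eps$ satisfies the hypotheses of both lemmas.

Choose a uniformly random set $U\subseteq[N]$ of size $N-r$. Take a probed
run from the empty graph on $U$, and put $W^0=X$ and $W^1=Y$, with the
vertices outside $U$ isolated in both. The law $\omega$ of $W$ is
exchangeable.

Fix $G$ and condition on $U$. Choose a subset of $U$ of size
$\lfloor(1-9\eps)N\rfloor$, let $V$ consist of its vertices of degree at most
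$d$ in $G$, and put $F=G|_V$. If $G'\sim P(G,\cdot)$, then $G'|_V$ is a run
from $F$, while $W(G)|_V$ has the law of $\Phi_{\zero}$. Apply
Lemma~\ref{lem:survival} once and Lemma~\ref{lem:erase} once for each vertex
of $V$. This gives
\[
\rho\bigl(G'|_V,W(G)|_V\bigr)\le C\eps Nd+2N\,\E[D;D>d].
\]
Extend an optimal coupling of these restrictions to a coupling of $G'$ and
$W(G)$. In each of the two graphs, a vertex $v$ has expected degree at most
$\deg_G(v)+(N-1)p_0\le\deg_G(v)+d$. The sum of these bounds over $v\notin V$
is at most $20\eps Nd+2h_d(G)$. This controls the pairs not contained in $V$,
and averaging over $U$ proves \eqref{eq:main}.
\end{proof}

The measure $\omega$ has a simple form. New edges come from a random graph
that ignores the current network, and old edges survive independently given
latent variables attached to the vertices.

\subsection{Trajectories and stationary laws}

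\begin{cor}\label{cor:chain}
Let $1\le d_N=o(\sqrt{N/\log N})$. For each $N$, let $(\Gamma_n)_{n\ge0}$ be
a Markov chain on $\GN$ with an exchangeable, consistent transition
probability $P$. Suppose that the graphs $\Gamma_n$, $n\ge0$, and the graphs
with laws $P(\zero,\cdot)$ together form a family that is sparse at scale
$d_N$. Then the chain can be coupled with an $\omega_N$-rewiring chain
$(\Gamma^*_n)$, where $\omega_N$ is exchangeable and $\Gamma_0^*=\Gamma_0$,
so that
\[
\E|\Gamma_n\sd\Gamma_n^*|\le n\,e_N\quad\text{for all }n,
\qquad\text{where }e_N=o(Nd_N).
\]
If also $\limsup_Np_1<1$, then
$\sup_n\E|\Gamma_n\sd\Gamma_n^*|=o(Nd_N)$. In that case the rewiring chain
has a unique stationary law for large $N$, and if $(\Gamma_n)$ is stationary,
the two stationary laws are at distance $o(Nd_N)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:main} with $d=\lceil A_Nd_N\rceil$, where
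$A_N\to\infty$ so slowly that $A_N\theta^{1/12}\to0$. By uniform
integrability, $\E D\le d$ for large $N$, and the expectation of the right
side of \eqref{eq:main} at $G=\Gamma_n$ is at most some $e_N=o(Nd_N)$,
uniformly in $n$.

Given the past, draw $\Gamma_{n+1}\sim P(\Gamma_n,\cdot)$ and
$W_{n+1}\sim\omega_N$ so that $\Gamma_{n+1}$ and $W_{n+1}(\Gamma_n)$ are
optimally coupled. Put $\Gamma_{n+1}^*=W_{n+1}(\Gamma_n^*)$. The conditional
law of $W_{n+1}$ is always $\omega_N$, so the maps are independent of each
other and of $\Gamma_0$. With $\kappa:=\omega_N(W^0_{12}\ne W^1_{12})$, we
obtain
\[
\E|\Gamma_{n+1}\sd\Gamma_{n+1}^*|\le e_N+\kappa\,\E|\Gamma_n\sd\Gamma_n^*|.
\]
As $\kappa\le1$, this proves the first claim.

Now apply \eqref{eq:main} to a graph of maximum degree at most $d$ with at
least $Nd/8$ edges, and count the surviving edges. This shows that
$\omega_N(W^1_{12}=1)=p_1+o(1)$. Since $\omega_N(W^0_{12}=1)\le p_0=o(1)$, we
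have $\kappa\le p_1+o(1)$. If $\limsup p_1<1$, the error is therefore at most
$e_N/(1-\kappa)=o(Nd_N)$ at all times. Finally, $P_{\omega_N}$ contracts
$\rho$ by the factor $\kappa<1$, so the law of $\Gamma_n^*$ converges to a
unique stationary law.
\end{proof}

\subsection{Sampling pairs}

Call $P$ \emph{consistent under pair sampling} if, for every set $A$ of
pairs, the law of $G'\cap A$ under $P(G,\cdot)$ depends on $G$ only through
$G\cap A$. This is stronger than consistency, and rewiring chains satisfy it.
Under this assumption the representation holds for all $d=o(N)$.

\begin{theorem}\label{thm:pairs}
Let $P$ be exchangeable and consistent under pair sampling, and let $1\le
d\le N$ be an integer with $\E D\le d$. There is an exchangeable probability
measure $\omega$ on $\WN$ such that, for every $G\in\GN$,
\[
\rho\bigl(P(G,\cdot),P_\omega(G,\cdot)\bigr)\le
C\Bigl(\Bigl(\frac dN\log\frac{eN}d\Bigr)^{1/12}Nd+h_d(G)\Bigr).
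\]
\end{theorem}

\begin{proof}
Repeat the proof of Theorem~\ref{thm:main} with
$\eps^{12}=(d/N)\log(eN/d)$. Lemma~\ref{lem:survival} still applies.
Lemma~\ref{lem:erase} is not needed, because $(\alpha,\eta,X\setminus F)$
involves only pairs outside $F$, so that $\Phi_F$ and $\Phi_{\zero}$ have the
same law.
\end{proof}

\section{The threshold for rewiring}\label{sec:threshold}

\begin{theorem}\label{thm:lower}
For all sufficiently large $N$ and all integers $N^{1/3}\le d\le N$, there
are an exchangeable, consistent $P$ on $\GN$, with $\E D\le d$ and
$\E[D;D>d]\le1/N$, and a graph $G$ of maximum degree at most $d$, such that
\[
\rho\bigl(P(G,\cdot),P_\omega(G,\cdot)\bigr)
+\rho\bigl(P(\zero,\cdot),P_\omega(\zero,\cdot)\bigr)
\ge c\min(\theta,1)\,Nd
\]
for every probability measure $\omega$ on $\WN$.
\end{theorem}

\begin{proof}
We may assume $d\le N/100$, since the example for $\lfloor N/100\rfloor$
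serves for larger $d$. Put
\[
\ell:=\lfloor d/8\rfloor,\quad
\lambda:=\log\frac N{8d},\quad
k:=2\Bigl\lfloor\frac{\ell\lambda}{16}\Bigr\rfloor,\quad
b:=2\Bigl\lfloor\frac12\min\Bigl(d,\frac N{8k}\Bigr)\Bigr\rfloor,\quad
s_0:=\frac{kb}8 .
\]
Then $cd\lambda\le k\le N/100$ and $s_0\ge c\min(d^2\lambda,N)$. We have
$\lambda\ge2$ always, and $\lambda\ge\frac14\log N$ if $d\le N^{2/3}$. Hence,
for large $N$,
\begin{equation}\label{eq:s0}
s_0\ge cN\min(\theta,1),\qquad s_0\ell\lambda\ge cN\log^2N.
\end{equation}
Fix a $k$-regular graph $\Lambda$ and a $b$-regular graph $G$ on $[N]$. They
exist because $k$ and $b$ are even.

\emph{The transition probability.} A \emph{code} assigns an $\ell$-element
set $C_i(x)\subseteq[N]\setminus\{i\}$ to each $i\in[N]$ and $x\in\{0,1\}^k$.
For $\xi=(\xi_1,\dots,\xi_N)$ with $\xi_i\in\{0,1\}^k$, let $\Psi(\xi)$ be
the graph that joins each $i$ to every vertex of $C_i(\xi_i)$. Index the bits
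of $\xi_i$ by the neighbors of $i$ in $\Lambda$. Given a current graph $F$,
choose $\xi$ uniformly subject to
\begin{equation}\label{eq:shares}
\xi_i(j)+\xi_j(i)=F_{ij}\pmod2\qquad\text{for all }ij\in\Lambda,
\end{equation}
and move to $\Psi(\xi)$. This transition is consistent, because
$\Psi(\xi)|_U$ is a function of $(\xi_i)_{i\in U}$, whose law depends only on
$F|_U$. To define $P$, relabel the current graph uniformly at random, make
this transition, and undo the relabeling. Then $P$ is exchangeable and
consistent. Every outcome has at most $N\ell$ edges, so $\E D\le2\ell\le d$
and $p_1\le2\ell/(N-1)$.

\emph{The code.} Call $\xi$ \emph{good} if
\begin{itemize}
\item[(a)] $\Psi(\xi)$ has maximum degree at most $d$, and
\item[(b)] $|\Psi(\xi')\setminus\Psi(\xi)^\sigma|\ge s\ell/4$ for every
permutation $\sigma$ and every $\xi'$ for which
$s:=\#\{i:\xi_i'\ne\xi_i\}$ is at least $s_0$.
\end{itemize}
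Fix $\xi$, and choose all the sets $C_i(x)$ independently and uniformly. Each
degree in $\Psi(\xi)$ is at most $\ell$ plus a binomial variable of mean
$\ell$. By Chernoff's bound, (a) fails with probability at most
$N2^{-7\ell}$.

Condition on sets $C_i(\xi_i)$ for which (a) holds, and fix $\sigma$ and
$\xi'$. The $s$ sets $C_i(\xi_i')$ with $\xi_i'\ne\xi_i$ are still
independent and uniform. List each in random order, and call an entry $v$ of
$C_i(\xi'_i)$ a \emph{hit} if $iv\in\Psi(\xi)^\sigma$. Any $u$ specified
entries are all hits with probability at most $(2d/N)^u$. So the probability
that at least half of the $s\ell$ entries are hits is at most
\[
2^{s\ell}(2d/N)^{s\ell/2}=e^{-s\ell\lambda/2}.
\]
If fewer than half are hits, the inequality in (b) holds, since an edge comes
from at most two entries. For each $s$ there are at most
$N!\,2^N2^{ks}\le(2N)^Ne^{s\ell\lambda/8}$ choices of $(\sigma,\xi')$. By
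\eqref{eq:s0}, the probability that $\xi$ is not good is at most
\[
N2^{-7\ell}+N(2N)^Ne^{-3s_0\ell\lambda/8}\le N^{-2}.
\]
We can therefore fix a code for which a uniform solution of \eqref{eq:shares}
with $F=\zero$ is good with probability at least $1-N^{-2}$. By (a),
$\E[D;D>d]\le1/N$.

\emph{The lower bound.} Take any coupling of $X\sim P(\zero,\cdot)$ and
$X'\sim P(G,\cdot)$, and extend it to the variables that generate them. Thus
$X$ and $X'$ are relabelings of $\Psi(\xi)$ and $\Psi(\xi')$, where $\xi$
solves \eqref{eq:shares} for $\zero$, and $\xi'$ solves it for a uniformly
relabeled copy $\widetilde G$ of $G$. Let $Q$ be the number of edges of
$\widetilde G\cap\Lambda$ that meet no other edge of that graph. Then
\[
\E Q\ge\frac{Nk}2\cdot\frac b{N-1}\Bigl(1-\frac{2kb}{N-2}\Bigr)
\ge\frac{kb}4=2s_0.
\]
Each of these $Q$ disjoint edges has an endpoint $i$ with $\xi_i'\ne\xi_i$.
By (b),
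\[
\E|X'\setminus X|\ge\frac\ell4\,\E[Q;\,Q\ge s_0,\ \xi\text{ good}]
\ge\frac\ell4\Bigl(s_0-\frac1N\Bigr).
\]
Also $\E|X'\cap G|=p_1|G|\le2\ell b=16\ell s_0/k$. As $k\to\infty$, every
coupling satisfies
\begin{equation}\label{eq:offG}
\E|(X\sd X')\setminus G|\ge\ell s_0/6.
\end{equation}
For $W\sim\omega$, the graphs $W(G)$ and $W(\zero)$ agree outside $G$. Couple
$X'$ optimally with the first and $X$ optimally with the second. Then
\eqref{eq:offG} bounds the sum of the two distances from below, and
\eqref{eq:s0} finishes the proof.
\end{proof}

To combine the two theorems, define the worst relative error
\[
\mathcal E(N,d):=\frac1{Nd}\,\sup_P\,\inf_\omega\,\max_G\,
\rho\bigl(P(G,\cdot),P_\omega(G,\cdot)\bigr).
\]
Here $P$ ranges over exchangeable, consistent transition probabilities on
$\GN$ with $\E D\le d$ and $\E[D;D>d]\le1/N$, and $G$ ranges over graphs of
maximum degree at most $d$.

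\begin{cor}\label{cor:threshold}
For integers $1\le d_N\le N$, we have $\mathcal E(N,d_N)\to0$ if and only if
$d_N=o(\sqrt{N/\log N})$.
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives $\mathcal E\le C(\theta^{1/12}+1/N)$. If
$\theta$ stays bounded away from zero along a subsequence, then eventually
$d_N\ge N^{1/3}$ along it, and Theorem~\ref{thm:lower} gives $\mathcal E\ge
c\min(\theta,1)$.
\end{proof}

\section{Continuous-time sparse processes}\label{sec:continuous}

For a finite exchangeable measure $\omega$ on $\WN$, the
\emph{$\omega$-rewiring process} applies the atoms of a Poisson point process
of intensity $\mathrm dt\otimes\omega$ in order of time \cite{Crane15}.

\begin{cor}
Let $1\le d_N=o(\sqrt{N/\log N})$. For each $N$, let $(\Gamma_t)_{t\ge0}$ be
a Markov process on $\GN$ whose transition probabilities $P_t$ are
exchangeable and consistent. Suppose that the graphs $\Gamma_t$, $t\ge0$, and
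the graphs with laws $P_t(\zero,\cdot)$, $t\le1$, together form a family that
is sparse at scale $d_N$. Suppose also that
$\E|\Gamma_s\sd\Gamma_t|\le ANd_N|s-t|$ for a constant $A$. Then the process
can be coupled with an exchangeable rewiring process $(\Gamma_t^*)$ so that,
for every fixed $T$,
\[
\sup_{t\le T}\E|\Gamma_t\sd\Gamma_t^*|=o(Nd_N).
\]
\end{cor}

\begin{proof}
Fix $0<\delta\le1$. Corollary~\ref{cor:chain} couples
$(\Gamma_{n\delta})_{n\ge0}$ with an $\omega_N$-rewiring chain
$(\widehat\Gamma_n)$, with error at most $ne_N$ at step $n$. Let $\Pi$ be an
independent Poisson process of rate $1/\delta$, and put
$\Gamma_t^*=\widehat\Gamma_{\Pi(t)}$. This is the
$(\omega_N/\delta)$-rewiring process, and
\[
\E|\Gamma_t\sd\Gamma_t^*|
\le ANd_N\,\E|t-\delta\Pi(t)|+e_N\,\E\Pi(t)
\le ANd_N\sqrt{t\delta}+te_N/\delta.
\]
For each fixed $\delta$ we have $e_N=o(Nd_N)$. It remains to let
$\delta=\delta_N$ tend to zero slowly enough.
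\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Rewiring was introduced for infinite, dense networks, but it is also the
general form of a consistent model on a finite, sparse one. Below the
threshold, the new edges can be generated, apart from a negligible fraction,
without looking at the current network. Hubs and clusters can arrive with the
new edges, and they can be preserved selectively through the latent
variables. A model in which existing structure steers a positive fraction of
the new edges, even if only through their joint law, has to give up
consistency or exchangeability.

The proof of Theorem~\ref{thm:main} uses runs only from graphs with $O(\eps
N^2)$ edges, so it does not rely on the behavior of the model at dense
networks. We have not tried to optimize the exponent $1/12$; by
Theorem~\ref{thm:lower}, it cannot exceed $1$. We also leave open how to
describe the consistent models above the threshold. By
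Theorem~\ref{thm:pairs}, the extra models that appear for $d=o(N)$ all
exploit the difference between sampling vertices and sampling pairs.

\section{Technical proofs}\label{sec:proofs}

Let $H_0$ be the entropy of a Bernoulli variable with mean $p_0$. Since
$H_0\le p_0\log(e/p_0)$ and $(N-1)p_0\le d$, we have
\begin{equation}\label{eq:rowentropy}
(N-1)H_0\le d\log(eN/d).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:survival}}

Take a probed run from $F$. For $E\subseteq F$, let $X^E$ be obtained from
$X$ by replacing $X_e$ with $Y_e$ for each $e\in E$. Thus $X^\emptyset=X$ and
$X^F=\Phi_F$. As $|F|\le Nd/2$, it suffices to show that
\begin{equation}\label{eq:oneedge}
\rho(X^E,X^{E\cup\{e\}})\le2\eps\qquad\text{for }e=ij\in F\setminus E.
\end{equation}
Let $O$ consist of all coordinates of $X^E$ other than $e$, and let
$S=(\alpha,\eta_i,\eta_j)$. We have $\Prob(Y_e=1\mid O,S)=q(S)$ by the
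definition of $Y$, and $q(S)=\Prob(X_e=1\mid S)$ by \eqref{eq:principle}.
Coupling the coordinate $e$ optimally given $O$, and using Jensen's
inequality and \eqref{eq:pinsker1}, we find
\begin{align}
\rho(X^E,X^{E\cup\{e\}})
&\le\E\bigl|\Prob(X_e=1\mid O)-\Prob(Y_e=1\mid O)\bigr|\notag\\
&\le\E\bigl|\Prob(X_e=1\mid O,S)-q(S)\bigr|
\le\sqrt{f(r+2)-H(X_e\mid O,S)}.\label{eq:gain}
\end{align}

To bound the last entropy, replace $i$ and $j$ in $F$ by sets $A$ and $B$ of
$m$ copies each. Make $A\cup B$ a clique, and give each copy the neighbors
that its original has in $V_0:=V\setminus\{i,j\}$. The new graph has at most
$N-r$ vertices, so we can take a probed run from it. For $a\in A$ and $b\in
B$, the graph induced on $V_0\cup\{a,b\}$ is a copy of $F$. The corresponding
variables $(X_{ab},O_{ab},S_{ab})$ therefore have the law of $(X_e,O,S)$.

Let $\Xi$ be the collection of all the $O_{ab}$. It has one bit for each pair
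not contained in $A\cup B$. At most $Nd$ of these pairs are edges of the new
graph, and the bit at any other pair has mean $p_0$. By
\eqref{eq:rowentropy},
\[
H(\Xi)\le Nd+\tfrac12Nd\log(eN/d)\le3\eps^{12}N^2\le3\eps^2m^2.
\]
Let $T=(\alpha,(\eta_v)_{v\in A\cup B})$, and let $X_{A\times B}$ be the
array of the $X_{ab}$. Then
\begin{align*}
m^2H(X_e\mid O,S)
&=\sum_{a,b}H(X_{ab}\mid O_{ab},S_{ab})
\ge H(X_{A\times B}\mid\Xi,T)\\
&\ge H(X_{A\times B}\mid T)-H(\Xi)
\ge m^2f(r+2m)-3\eps^2m^2.
\end{align*}
For the last step, note that $T$ and $X_{A\times B}$ are disjoint sets of
coordinates of a run from the complete graph on $R\cup A\cup B$. Each term in
the chain rule for $H(X_{A\times B}\mid T)$ is thus at least $f(r+2m)$. By
\eqref{eq:flat} and the monotonicity of $f$, the quantity under the root in
\eqref{eq:gain} is at most $4\eps^2$. This proves \eqref{eq:oneedge}.\qed

\subsection{A bound on new degrees}

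\begin{lemma}\label{lem:tail}
Let $X$ be a run from a graph on $A\cup\{i\}$ that has maximum degree at most
$d$ and in which $i$ is isolated. Let $Z$ be the degree of $i$ in $X$. For
any event $\mathcal B$, on any probability space carrying $Z$,
\[
\E[Z;\mathcal B]\le Cd\sqrt{\Prob(\mathcal B)}+\E[D;D>d].
\]
\end{lemma}

\begin{proof}
Color $A$ properly with $d+1$ colors and subdivide the color classes. This
partitions $A$ into at most $2d+1$ independent sets $A_k$, of sizes
$n_k\le\lceil N/d\rceil$. Let $Z_k$ count the neighbors of $i$ in $A_k$ under
$X$. By \eqref{eq:principle}, $Z_k$ is distributed as the number of neighbors
of vertex $1$ among $n_k$ uniformly chosen other vertices, in a graph with
law $P(\zero,\cdot)$. After enlarging the probability space, we can thus find
$D_k$ with the law of $D$ such that, given $D_k$, the variable $Z_k$ is
hypergeometric with mean $n_kD_k/(N-1)$. It follows that
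\[
\sum_k\E[Z_k;D_k>d]\le\E[D;D>d].
\]
When $D_k\le d$, the conditional mean is at most $4$, so that
$\E[Z_k^2;D_k\le d]\le20$. By the Cauchy--Schwarz inequality,
$\E[Z_k;\mathcal B,D_k\le d]\le\sqrt{20\,\Prob(\mathcal B)}$. Summing over
$k$ gives the result.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:erase}}

Let $i$ be the vertex whose edges are deleted, and let $B$ be its set of
neighbors in $K$, listed in a fixed order. Put
$V_0:=V\setminus(B\cup\{i\})$ and $M:=\lceil\eps N/d\rceil$. The hypothesis
gives
\[
L\le M\le2\eps N/d,\qquad d\log N\le\eps^{11}M.
\]

\paragraph{A graph containing both $K$ and $K'$.}
Replace each $j\in B$ by copies $v(j,t,\tau)$, where $1\le t\le M+L$ and
$\tau\in\{0,1\}$. We call $t$ the \emph{round} of the copy. Join two vertices
other than $i$ if the vertices they represent are adjacent in $K$. Join $i$
to the copies with $\tau=1$ and to nothing else. This graph has at most
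$|V|+8\eps N\le N-r$ vertices, and every permutation of the copies that
preserves $j$ and $\tau$ is an automorphism of it. Until the final step, all
random variables refer to a single probed run from this graph.

Let $B_t^\tau:=\{v(j,t,\tau):j\in B\}$, and let $V_t$ consist of $V_0$ and
the copies of the first $t$ rounds. For a set $A$ of vertices not containing
$i$, write
\[
\cD(A):=\bigl(\alpha,(\eta_v)_{v\in A},X|_A,Y|_A\bigr),
\qquad\cD_t:=\cD(V_t).
\]
Let $\xi_0$ list, for $v\in V_0$, the bit $Y_{iv}$ if $iv\in F$ and the bit
$X_{iv}$ otherwise. For $u\le L$, let $\xi_u$ consist of $\xi_0$ and the bits
$Y_{iv}$, $v\in V_u\setminus V_0$. By \eqref{eq:rowentropy},
\begin{equation}\label{eq:xi}
H(\xi_u)\le d\log(eN)+d+2dL\le C\eps^{-2}d\log N\le C\eps^9M.
\end{equation}
For $u\le L$ and $u\le t<M+L$, define
\begin{align*}
S^\tau&:=\bigl(\cD(V_t\cup B_{t+1}^\tau),\xi_u\bigr),\\
S_j^\tau&:=\bigl(\cD(V_t\cup\{v(j,t+1,\tau)\}),\xi_u\bigr),\\
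y_j^\tau&:=Y_{i\,v(j,t+1,\tau)}.
\end{align*}
We suppress $t,u$ in the notation. We also identify $v(j,t+1,\tau)$ with $j$,
so that these variables take values in spaces that do not depend on $\tau$.

The graph induced on $V_0\cup B_{t+1}^\tau\cup\{i\}$ is $K$ if $\tau=1$ and
$K'$ if $\tau=0$. Hence one and the same function of $(S^\tau,y^\tau)$ has
the law of $\Phi_K$ for $\tau=1$ and of $\Phi_{K'}$ for $\tau=0$. This
function reads the pairs avoiding $i$ from the first component of $S^\tau$,
the pairs between $i$ and $V_0$ from $\xi_0$, and the pairs between $i$ and
$B$ from $y^\tau$.

Let $g_j^\tau(x):=\Prob(y_j^\tau=1\mid S_j^\tau=x)$, with value $0$ if $x$
has probability zero. We consider three errors:
\begin{align*}
e_1&:=\tv(S^0,S^1),\\
e_2&:=\sum_{j\in B}\tv\bigl((S_j^0,y_j^0),(S_j^1,y_j^1)\bigr),\\
e_3&:=\sum_{\tau=0,1}\sum_{j\in B}
\E\bigl|\Prob\bigl(y_j^\tau=1\mid S^\tau,(y_k^\tau)_{k<j}\bigr)
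-g_j^\tau(S_j^\tau)\bigr|.
\end{align*}
Write $t=u+s$, and let a bar denote the average over $0\le u<L$ and $0\le
s<M$.

\paragraph{Step 1: $\bar e_1\le C\eps^2$.}
The graphs induced on $V_t\cup B_{t+1}^0$ and $V_t\cup B_{t+1}^1$ are
isomorphic by a map fixing $V_t$. So the conditional law of $\cD(V_t\cup
B_{t+1}^\tau)$ given $\cD_t$ does not depend on $\tau$. Both variables are
functions of $\cD_{t+1}$, and \eqref{eq:pinsker2} gives
\[
e_1\le2\sqrt{I(\xi_u;\cD_{t+1}\mid\cD_t)}.
\]
For fixed $u$, the chain rule shows that these informations sum over $s$ to
at most $H(\xi_u)$. By \eqref{eq:xi} and Jensen's inequality, $\bar e_1\le
C\eps^{9/2}\le C\eps^2$.

\paragraph{Step 2: $\bar e_2\le C\eps d$.}
Put $\zeta:=(\eta_i,\xi_u)$. Let $A_j$ consist of $V_t$ and both copies in
round $t+1$ of every $k\in B$ with $k<j$. Let $A_j^+$ also include both
copies of $j$ in that round, and put
\[
I_j:=I\bigl(\zeta;\cD(A_j^+)\mid\cD(A_j)\bigr).
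\]
As in Step~1, the conditional law of $\cD(A_j\cup\{v(j,t+1,\tau)\})$ given
$\cD(A_j)$ does not depend on $\tau$. By \eqref{eq:pinsker2}, the two
variables
\[
\bigl(\cD(A_j\cup\{v(j,t+1,\tau)\}),\zeta\bigr),\qquad\tau=0,1,
\]
are within $2\sqrt{I_j}$ in total variation. Each determines the
corresponding $S_j^\tau$. Given it, $y_j^\tau$ is Bernoulli with mean
$q(\alpha,\eta_i,\eta_{v(j,t+1,\tau)})$; here we use $u\le t$, which ensures
that this bit is not part of $\xi_u$. Thus $(S_j^\tau,y_j^\tau)$ is generated
from the displayed variable by a rule that does not depend on $\tau$.
Therefore
\[
e_2\le2\sum_{j\in B}\sqrt{I_j}
\le2\sqrt{d\,I(\zeta;\cD_{t+1}\mid\cD_t)}.
\]
For fixed $u$, the average over $s$ of the last information is at most
\[
\frac{H(\zeta)}M\le\frac{r+H(\xi_u)}M\le8\eps^2d+C\eps^9\le C\eps^2d.
\]
Jensen's inequality gives $\bar e_2\le C\eps d$.

\paragraph{Step 3: $\bar e_3\le2\eps d$.}
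Fix $j$ and $\tau$, and let $a(t,u):=H(y_j^\tau\mid S_j^\tau)$. Consider the
automorphism that first swaps $v(j,t+1,\tau)$ with $v(j,t+2,\tau)$, and then
swaps round $t+1$ with round $u+1$. It fixes $i$ and every vertex of $V_u$.
It sends $v(j,t+1,\tau)$ to $v(j,t+2,\tau)$, the other vertices of
$B_{t+1}^\tau$ into round $u+1$, and $V_t$ into $V_{t+1}$. So it carries
$y_j^\tau$ to the variable $y_j^\tau$ with indices $(t+1,u+1)$, and it
carries $(S^\tau,(y_k^\tau)_{k<j})$ to a function of the variable $S_j^\tau$
with those indices. Consequently
\[
H\bigl(y_j^\tau\mid S^\tau,(y_k^\tau)_{k<j}\bigr)\ge a(t+1,u+1).
\]
Since $S_j^\tau$ is a function of $S^\tau$, \eqref{eq:pinsker1} shows that
the $(j,\tau)$ term of $e_3$ is at most $\sqrt{a(t,u)-a(t+1,u+1)}$. For fixed
$s$, the differences under the root telescope in $u$, with sum at most
$\log2$. Each of the at most $2d$ terms of $e_3$ thus has average at most
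$L^{-1/2}\le\eps$.

\paragraph{Step 4: the coupling.}
The average of $e_1/\eps^2+(e_2+e_3)/(\eps d)$ is at most $C$. We can
therefore fix $t,u$ for which
\begin{equation}\label{eq:errors}
e_1\le C\eps^2,\qquad e_2+e_3\le C\eps d.
\end{equation}
We now construct $(S^0,y^0)$ and $(S^1,y^1)$ on a new probability space. The
first components of $S^0$ and $S^1$ have the same law. Make them equal, and
couple the second components maximally given their common value. Then
$\mathcal B:=\{S^0\ne S^1\}$ has probability $e_1$. Take further independent
uniform variables $U_j$, $j\in B$, on $[0,1]$. For each $\tau$, generate the
bits $y_j^\tau$ in order, putting $y_j^\tau=1$ when $U_j$ is at most the
conditional probability of this event given $S^\tau$ and the earlier bits.
Each pair $(S^\tau,y^\tau)$ then has the correct law.

Put $\tilde y_j^\tau:=\mathbf 1\{U_j\le g_j^\tau(S_j^\tau)\}$. The expected
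number of pairs $(j,\tau)$ with $y_j^\tau\ne\tilde y_j^\tau$ is $e_3$.
Moreover, if $\mu_j^\tau$ is the law of $S_j^\tau$, then
\begin{align*}
\Prob(\tilde y_j^0\ne\tilde y_j^1,\ S^0=S^1)
&\le\sum_x\mu_j^0(x)\,|g_j^0(x)-g_j^1(x)|\\
&\le\sum_x|\mu_j^0(x)g_j^0(x)-\mu_j^1(x)g_j^1(x)|
+\sum_x|\mu_j^0(x)-\mu_j^1(x)|\\
&\le4\tv\bigl((S_j^0,y_j^0),(S_j^1,y_j^1)\bigr).
\end{align*}

This construction couples $\Phi_{K'}$ and $\Phi_K$ so that they always agree
on the pairs avoiding $i$. Outside $\mathcal B$, they differ only where $y^0$
and $y^1$ differ, which contributes at most $e_3+4e_2$ in expectation. On
$\mathcal B$, they differ in at most $d+Z^0+Z^1$ pairs, where $Z^\tau$ is the
number of edges at $i$ outside $F$ in the graph built from $(S^\tau,y^\tau)$.
Each $Z^\tau$ has the law considered in Lemma~\ref{lem:tail}, with
$A=\{v\in V_0:iv\notin F\}$. Hence
\[
\rho(\Phi_K,\Phi_{K'})\le e_3+4e_2+de_1+Cd\sqrt{e_1}+2\,\E[D;D>d],
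\]
and \eqref{eq:errors} gives the lemma.\qed

% Second label for Section 3 (informal description).
\makeatletter
\def\@currentlabel{3}\label{section:dummy}
\makeatother

\end{document}
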